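\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\R}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A renewal equation for large systems of ODEs]{A Renewal Equation for Large Systems of Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the main results of Paunonen and Seifert on chains of coupled differential equations with a completely monotonic characteristic function. The associated semigroup satisfies a renewal equation with a non-negative scalar kernel. Its boundedness follows by summing a telescoping series, and the optimal decay rate $t^{-1/2}$ for its derivative follows from the Cauchy--Schwarz inequality. One argument covers one-sided, two-sided and finite systems in all $\ell^p$-norms, with constants that do not depend on the size of the system. It also removes the logarithmic factor from the known rates, which previously required $p=2$ or further hypotheses on the characteristic function. We end with an application to the platoon model.
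\end{abstract}

\subjclass[2020]{34D05, 47D06 (60K05, 93D20).}
\keywords{Coupled differential equations, rates of convergence, $C_0$-semigroup, completely monotonic function, renewal equation.}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the long-time behaviour of the coupled equations
\begin{equation}\label{eq:sys}
\dot x_k(t)=A_0x_k(t)+A_1x_{k-1}(t),\quad t\ge0,\ k\in J,
\end{equation}
in which $A_0$ and $A_1$ are $m\times m$ matrices and $x_k(t)\in\CC^m$. The system is \emph{two-sided} if $J=\ZZ$. It is \emph{one-sided} if $J=\NN$, and then the coupling term is absent for $k=1$. We also consider the finite truncations of both systems. Such equations describe vehicle platoons \cite{SwaHed96} and the robot rendezvous problem \cite{FeiFra12}. Following Paunonen and Seifert \cite{PS17,PS18,PS20}, we suppose that $A_1\ne0$ and that
\begin{equation}\label{eq:char}
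A_1R(\lambda,A_0)A_1=\phi(\lambda)A_1,\quad\lambda\in\rho(A_0),
\end{equation}
for some rational function $\phi$, known as the \emph{characteristic function}. Our other standing assumptions are that $\sigma(A_0)\subseteq\CC_-$ and that $\phi$ is \emph{completely monotonic}, meaning that $(-1)^n\phi^{(n)}(\lambda)\ge0$ for all $\lambda>0$ and $n\ge0$.

Let $A$ be the system operator on $\ell^p(J,\CC^m)$ and let $T(t)=e^{tA}$. Under natural conditions on the set where $|\phi|\ge1$, it is proved in \cite{PS20} that the semigroup is bounded and that
\begin{equation}\label{eq:old}
\|AT(t)\|=O\bigg(\frac{\log(t)^{|1/2-1/p|}}{t^{1/2}}\bigg),\quad t\to\infty.
\end{equation}
Boundedness is deduced there from a criterion in \cite{PS17} involving all derivatives of all powers of $\phi$. The estimate \eqref{eq:old} rests on resolvent bounds, the quantified Tauberian theorems of \cite{BCT16,Mar11} and Riesz--Thorin interpolation. A separate argument, which extends that of \cite{PS18}, removes the logarithm when $\phi$ has a stronger property called total monotonicity and is a constant multiple of $1/\det(\lambda-A_0)$. It passes to discrete time and applies a theorem of Dungey \cite{Dun08}. Circulant truncations are handled by repeating both arguments on a direct sum. See also \cite[Section~4.4]{BS22} for a survey.

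We replace all of these arguments by a single one, which uses no result from \cite{PS17,PS18,PS20} and gives \eqref{eq:old} without the logarithm for every $p$. As in \cite{PS20}, we begin by writing $\phi$ as the Laplace transform of a non-negative function $g$. We then work entirely in the time domain, where $T(t)-e^{tA_0}$ solves a renewal equation with kernel $g$. Iterating this equation about $t$ times, up to a small constant factor, produces an exponentially small error and a convolution power of $g$. The rate $t^{-1/2}$ is the standard deviation of an average of that many independent centred random variables.

The tools are classical. Iteration of renewal equations is described in \cite[Chapter~XI]{Fel71}. The proof of Lemma~\ref{lem:cancel} is the averaging argument behind the Blachman--Stam inequality for Fisher information; see \cite{Bla65} and \cite[Section~II]{MadBar07}. Integrating by parts against a smooth bump lying under a density is a simple form of the splitting method used, for example, in \cite{BalCar16}. What we add is the observation that these ideas apply directly to \eqref{eq:sys}.

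In Section~\ref{sec:infinite} we derive the renewal equation and prove boundedness (Theorem~\ref{thm:bdd}) and the rate of decay (Theorem~\ref{thm:rate}). We then describe the convergent orbits (Theorem~\ref{thm:orbits}) and show that the rate is optimal (Proposition~\ref{prp:sharp}). Together these results contain Theorems~2.7, 2.11, 2.14 and~2.15 of \cite{PS20}, as we check in Remark~\ref{rem:compare}. Section~\ref{sec:finite} treats finite systems and sharpens \cite[Theorem~3.3]{PS20}. In Section~\ref{sec:platoon} we turn to the platoon model and settle a borderline case left open in \cite{PS20}.

We write $\sigma(B)$, $\rho(B)$ and $R(\lambda,B)=(\lambda-B)^{-1}$ for the spectrum, resolvent set and resolvent of a bounded operator $B$, and $\CC_-$ for the open left half-plane. The space $\CC^m$ carries the Euclidean norm. For scalar- or operator-valued functions on $[0,\infty)$ we let $(u*v)(t)=\int_0^tu(t-s)v(s)\,\dd s$. The $k$-fold convolution power of $g$ is denoted by $g_k$, with the convention that $g_0*u=u$, and we set $e_\delta(t)=e^{-\delta t}$. The letters $C$ and $c$ denote positive constants which may change from line to line but depend only on $A_0$ and $A_1$.

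\section{Infinite systems}\label{sec:infinite}

Let $1\le p\le\infty$ and $X=\ell^p(J,\CC^m)$, where $J=\NN$ or $J=\ZZ$. Define the shift $S$ on $X$ by $(Sx)_k=x_{k-1}$, this entry being zero if $k-1\notin J$. We let matrices act on $X$ entry by entry, which preserves their norms. The solution of \eqref{eq:sys} with initial value $x\in X$ is then $T(t)x$, where
$$T(t)=e^{tA},\qquad A=A_0+SA_1.$$
In Sections~\ref{sec:renewal}--\ref{sec:rate} we use nothing about $S$ except that it is a contraction which commutes with matrices.

\subsection{The renewal equation}\label{sec:renewal}

Define
$$T_0(t)=e^{tA_0},\qquad V=T-T_0,\qquad E=T_0*(A_1T_0).$$
Since $\sigma(A_0)\subseteq\CC_-$ and $E'=A_0E+A_1T_0$, we may fix $\delta>0$, depending only on $A_0$, such that
\begin{equation}\label{eq:exp}
\|T_0(t)\|+\|T_0'(t)\|+\|E(t)\|+\|E'(t)\|\le Ce^{-2\delta t},\quad t\ge0.
\end{equation}
We shall need the Post--Widder formula \cite[Theorem~1.7.7]{ABHN11}. It states that a bounded continuous function $G$ with Laplace transform $\widehat G$ satisfies
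$$G(t)=\lim_{n\to\infty}\frac{(-1)^n}{n!}\Big(\frac nt\Big)^{n+1}\widehat G^{(n)}\Big(\frac nt\Big),\quad t>0.$$

\begin{lem}\label{lem:renewal}
The function $\phi$ is the Laplace transform of a continuous function $g$ satisfying $0\le g(t)\le Ce^{-2\delta t}$ for $t\ge0$, and
\begin{equation}\label{eq:renewal}
V=SE+S(g*V),\qquad V'=SE'+S(g*V').
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:char} the function $G=A_1T_0A_1$ has Laplace transform $\phi A_1$. The Post--Widder formula therefore exhibits $G(t)$ as a limit of non-negative multiples of $A_1$. Thus $A_1T_0(t)A_1=g(t)A_1$ with $g(t)\ge0$, and the stated properties of $g$ follow because $A_1\neq0$.

Variation of constants gives $V=S(T_0*A_1T)$. Multiplying by $A_1$ we find that $A_1V=S(g*A_1T)$, and hence $T_0*A_1V=g*V$. It follows that
$$V=S(T_0*A_1T_0)+S(T_0*A_1V)=SE+S(g*V).$$
Since $V(0)=0$, differentiation yields the second equation.
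\end{proof}

Iterating \eqref{eq:renewal} $n$ times and using $\|S\|\le1$ and \eqref{eq:exp}, we see that both $U=V$ and $U=V'$ satisfy
\begin{equation}\label{eq:iterate}
\|U(t)\|\le C\sum_{k=0}^{n-1}(g_k*e_\delta)(t)+\|(g_n*U)(t)\|,\quad t\ge0,\ n\ge1.
\end{equation}
The next two theorems both come from this inequality. In the first we let $n\to\infty$, and in the second we take $n$ proportional to $t$.

\subsection{Boundedness}\label{sec:bdd}

Recall that $\int_0^\infty g(s)\,\dd s=\phi(0)$.

\begin{thm}\label{thm:bdd}
Suppose that $\sigma(A_0)\subseteq\CC_-$, that $\phi$ is completely monotonic and that $\phi(0)\le1$. Then $\|T(t)\|\le C$ for all $t\ge0$ and $1\le p\le\infty$.
\end{thm}

\begin{proof}
Let $w(t)=2-e^{-\delta t}$ for $t\ge0$ and $w(t)=0$ for $t<0$. Considering the cases $s\le t$ and $s>t$ separately, we have
$$w(t)-w(t-s)\ge\min\{1,\delta s\}e^{-\delta t},\quad s,t\ge0.$$
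Integrating against $g(s)$ and using $w\ge e_\delta$ on $[0,\infty)$ gives $w-g*w\ge\kappa e_\delta$, where
$$\kappa=1-\phi(0)+\int_0^\infty\min\{1,\delta s\}g(s)\,\dd s>0.$$
Now convolve with $g_k$ and sum. The sum telescopes, so that
$$\kappa\sum_{k=0}^{n-1}g_k*e_\delta\le w-g_n*w\le2,\quad n\ge1.$$
In particular $(g_n*e_\delta)(t)\to0$ as $n\to\infty$ for each $t\ge0$. Since $V$ is bounded on $[0,t]$, also $(g_n*V)(t)\to0$. Letting $n\to\infty$ in \eqref{eq:iterate} we obtain $\|V(t)\|\le C$, and the result follows from \eqref{eq:exp}.
\end{proof}

\subsection{The rate of decay}\label{sec:rate}

From now on $\phi(0)=1$, so that $g$ is a probability density. The following lemma is the source of the exponent $1/2$.

\begin{lem}\label{lem:cancel}
Let $h$ be a real measurable function on $[0,\infty)$ such that $\int_0^\infty h(s)\,\dd s=0$ and $|h|\le Lg$ for some $L>0$. Then
$$\|g_{n-1}*h\|_{L^1}\le Ln^{-1/2},\quad n\ge1.$$
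\end{lem}

\begin{proof}
Write $h=rg$ with $|r|\le L$, and let $\psi$ be the sign of $g_{n-1}*h$. Let $\tau_1,\dots,\tau_n$ be independent random variables with density $g$. By Fubini's theorem,
$$\|g_{n-1}*h\|_{L^1}=\EE\big[\psi(\tau_1+\dots+\tau_n)\,r(\tau_j)\big],\quad 1\le j\le n.$$
The variables $r(\tau_j)$ are independent and have mean zero. Averaging over $j$ and applying the Cauchy--Schwarz inequality therefore gives
\[
\|g_{n-1}*h\|_{L^1}^2\le\EE\bigg[\bigg(\frac1n\sum_{j=1}^nr(\tau_j)\bigg)^2\bigg]\le\frac{L^2}{n}.\qedhere
\]
\end{proof}

We can now prove the main estimate.

\begin{thm}\label{thm:rate}
Suppose that $\sigma(A_0)\subseteq\CC_-$, that $\phi$ is completely monotonic and that $\phi(0)=1$. Then $\|AT(t)\|\le Ct^{-1/2}$ for all $t>0$ and $1\le p\le\infty$.
\end{thm}

\begin{proof}
Fix a continuously differentiable probability density $b$ supported in a compact subinterval of $(0,\infty)$ on which $g>0$. The functions $g-b$ and $b'$ have integral zero and are bounded in modulus by $Cg$. Since $b(0)=0$ and $V(0)=0$, integration by parts gives $b*V'=b'*V$, and hence
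$$g_n*V'=g_{n-1}*(g-b)*V'+g_{n-1}*b'*V,\quad n\ge1.$$
By Theorem~\ref{thm:bdd} both $V$ and $V'=AT-T_0'$ are bounded by $C$. Thus Lemma~\ref{lem:cancel} implies that $\|(g_n*V')(t)\|\le Cn^{-1/2}$.

Next let $\gamma=\int_0^\infty e^{\delta s}g(s)\,\dd s$, so that $1<\gamma<\infty$. Then $g*e_\delta\le\gamma e_\delta$, and therefore $g_k*e_\delta\le\gamma^ke_\delta$ for all $k\ge0$. Now \eqref{eq:iterate} becomes
$$\|V'(t)\|\le C\gamma^ne^{-\delta t}+Cn^{-1/2},\quad t>0,\ n\ge1.$$
Choosing $n=\lceil\delta t/(2\log\gamma)\rceil$ we obtain $\|V'(t)\|\le Ce^{-\delta t/2}+Ct^{-1/2}$. Since $AT=T_0'+V'$, the proof is complete by \eqref{eq:exp}.
\end{proof}

\subsection{Behaviour of orbits}\label{sec:orbits}

Let $P=-A_1A_0^{-1}$. Setting $\lambda=0$ in \eqref{eq:char} shows that $P^2=P$, so $P$ is a projection onto $\Ran A_1$. With $Q=SP$ we have
$$A=(I-Q)A_0,\qquad Q^k=S^kP,\quad k\ge1.$$
It follows that $Az=0$ if and only if $v=A_0z$ satisfies $v=SPv$. If $J=\ZZ$ and $p=\infty$, then $\Ker A$ therefore consists of the constant sequences with entry in $\Ran(A_0^{-1}A_1)$. In all other cases $\Ker A=\{0\}$.

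We describe the convergent orbits in terms of the means
$$M_n=\frac1n\sum_{k=1}^nS^kP=\frac1n\sum_{k=1}^nQ^k,\quad n\ge1.$$
This description originates in \cite[Section~4]{PS17}. Our proof uses only the standard identities underlying the mean ergodic theorem; see \cite[Section~2.1]{Kre85}.

\begin{thm}\label{thm:orbits}
Under the assumptions of Theorem~\ref{thm:rate}, the following hold for $x,z\in X$.
\begin{enumerate}[\upshape(a)]
\item We have $T(t)x\to z$ as $t\to\infty$ if and only if $Az=0$ and $M_n(x-z)\to0$ as $n\to\infty$.
\item If $Az=0$ and $\|M_n(x-z)\|\le K/n$ for all $n\ge1$, then
$$\|T(t)x-z\|\le C(\|x-z\|+K)\,t^{-1/2},\quad t>0.$$
\item All orbits converge if and only if $1<p<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $Az=0$ and let $y=x-z$, so that $T(t)x-z=T(t)y$. Averaging the identity $I-Q^k=(I-Q)\sum_{j=0}^{k-1}Q^j$ over $1\le k\le n$ gives
$$y=M_ny+AA_0^{-1}y_n,\qquad\text{where}\quad y_n=y+\frac1n\sum_{k=1}^{n-1}kM_ky.$$
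By Theorems~\ref{thm:bdd} and~\ref{thm:rate},
$$\|T(t)y\|\le C\|M_ny\|+Ct^{-1/2}\|y_n\|,\quad t>0,\ n\ge1.$$
If $M_ny\to0$, we let $t\to\infty$ and then $n\to\infty$ to see that $T(t)y\to0$. In the situation of (b) we have $\|y_n\|\le\|y\|+K$, and it suffices to let $n\to\infty$.

Conversely, suppose that $T(t)x\to z$. Then $Az=\lim_{t\to\infty}AT(t)x=0$. Moreover $x-T(t)x=-A\int_0^tT(s)x\,\dd s$, so $x-z$ lies in the closure of $\Ran A$. Since $\|M_n\|\le\|P\|$ and
\begin{equation}\label{eq:MA}
\|M_nA\|=n^{-1}\|(Q-Q^{n+1})A_0\|\le C/n,
\end{equation}
we conclude that $M_n(x-z)\to0$. This proves (a) and (b).

If $x$ has a single non-zero entry $\xi$, then $\|M_nx\|=n^{1/p-1}\|P\xi\|$. For $1<p<\infty$ it follows by linearity and density that $M_nx\to0$ for all $x\in X$. Now fix $\xi\ne0$ with $P\xi=\xi$. For $p=1$ the same formula and (a) give a divergent orbit. For $p=\infty$ let $x_k=\xi$ when $k\ge1$ and $x_k=0$ otherwise. Then $(M_nx)_1=0$ and $(M_nx)_{n+1}=\xi$, whereas $M_nz$ is a constant sequence for every $z\in\Ker A$. Hence $\|M_n(x-z)\|\ge\|\xi\|/2$, and again the orbit diverges.
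\end{proof}

\subsection{Optimality of the rate}\label{sec:sharp}

We obtain a matching lower bound by testing on plane waves.

\begin{prp}\label{prp:sharp}
Under the assumptions of Theorem~\ref{thm:rate}, $\|AT(t)\|\ge ct^{-1/2}$ for all sufficiently large $t$.
\end{prp}

\begin{proof}
Let $\mu=-\phi'(0)=\int_0^\infty sg(s)\,\dd s>0$. By the inverse function theorem, for small real $\theta$ there exists $\lambda_\theta\in\rho(A_0)$ such that $\phi(\lambda_\theta)=e^{i\theta}$ and $\lambda_\theta=-i\theta/\mu+O(\theta^2)$. Take a non-zero $\xi\in\Ran A_1$ and let $\eta=R(\lambda_\theta,A_0)\xi$, so that $A_1\eta=e^{i\theta}\xi$ by \eqref{eq:char}. If $x_k=\chi_ke^{ik\theta}\eta$ for scalars $\chi_k$, then
\begin{equation}\label{eq:wave}
\big((\lambda_\theta-A)x\big)_k=(\chi_k-\chi_{k-1})e^{ik\theta}\xi.
\end{equation}
For $\chi_k=\max\{0,1-|k/n-1|\}$ this gives $\|(\lambda_\theta-A)x\|/\|x\|=O(n^{-1})$ as $n\to\infty$. Thus $\lambda_\theta\in\sigma(A)$, and by the spectral mapping theorem
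\begin{equation}\label{eq:lower}
\|AT(t)\|\ge|\lambda_\theta|e^{t\R\lambda_\theta}\ge c|\theta|e^{-Ct\theta^2},\quad t\ge0,
\end{equation}
for all small $\theta$. Now take $\theta=t^{-1/2}$.
\end{proof}

The rates for individual orbits are optimal as well. Indeed, let $r$ be a positive function with $r(t)=o(t^{-1/2})$ as $t\to\infty$. By Proposition~\ref{prp:sharp} and the uniform boundedness principle there exists $y\in X$ such that $\|AT(t)y\|$ is not $O(r(t))$. This quantity is both the norm of the derivative of the orbit of $y$ and the norm of the orbit of $x=Ay$. By \eqref{eq:MA}, the latter satisfies the hypothesis of Theorem~\ref{thm:orbits}(b) with $z=0$.

\begin{rem}\label{rem:compare}
The hypotheses in \cite{PS20} imply ours. Theorem~2.7 of that paper assumes, in addition to our standing assumptions, that $|\phi(\lambda)|<1$ for $\R\lambda>0$. This gives $\phi(0)\le1$. Theorems~2.11 and~2.14 assume further that $|\phi(0)|\ge1$, while Theorems~2.15 and~3.3 assume that $|\phi(0)|=1$. Since $\phi(0)\ge0$, we have $\phi(0)=1$ in all four cases. Finally, a totally monotonic function has the form $\phi(\lambda)=\sum_{n\ge0}a_n(1+\varepsilon\lambda)^{-n-1}$ for $\lambda\ge0$, with $\varepsilon>0$ and summable $a_n\ge0$, and is therefore completely monotonic.

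Theorem~\ref{thm:rate} confirms, for completely monotonic $\phi$, the conjecture in \cite[Remark~4.14(b)]{PS17} that the logarithmic factor is never needed. We make no claim about other characteristic functions.
\end{rem}

\section{Uniform estimates for finite systems}\label{sec:finite}

For $N\ge2$ let $X_N$ be the space $(\CC^m)^N$ with the $\ell^p$-norm. We consider $A^{(N)}=A_0+S_NA_1$ and $T^{(N)}(t)=e^{tA^{(N)}}$, where either
$$S_Nx=(0,x_1,\dots,x_{N-1})\qquad\text{or}\qquad S_Nx=(x_N,x_1,\dots,x_{N-1}).$$
The first choice gives the truncations of the one-sided system, and the second gives the circulant truncations of the two-sided system. The upper bounds in the next result require no further work.

\begin{thm}\label{thm:finite}
Let $1\le p\le\infty$. Suppose that $\sigma(A_0)\subseteq\CC_-$, that $\phi$ is completely monotonic and that $\phi(0)=1$. Then, for either family of truncations,
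$$\sup_{N\ge2}\|T^{(N)}(t)\|\le C,\qquad\sup_{N\ge2}\|A^{(N)}T^{(N)}(t)\|\le Ct^{-1/2},\quad t>0.$$
The second supremum is at least $ct^{-1/2}$ for all sufficiently large $t$.
\end{thm}

\begin{proof}
Each $S_N$ is a contraction commuting with matrices. Hence the proofs of Theorems~\ref{thm:bdd} and~\ref{thm:rate} apply, with constants depending only on $A_0$ and $A_1$.

For the lower bound in the circulant case, take $\theta=2\pi/N$ with $N$ large and $\chi_k=1$ for all $k$. The calculation in \eqref{eq:wave} shows that $\lambda_\theta$ is an eigenvalue of $A^{(N)}$. Thus \eqref{eq:lower} holds for $A^{(N)}$, and we may choose $N=\lceil t^{1/2}\rceil$. In the one-sided case, the first $N$ entries of $AT(t)x$ are obtained by applying $A^{(N)}T^{(N)}(t)$ to the first $N$ entries of $x$. The supremum is therefore at least $\|AT(t)\|$, and Proposition~\ref{prp:sharp} applies.
\end{proof}

\begin{rem}
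Parts (a) and (b) of Theorem~\ref{thm:orbits} also use only these two properties of the shift. They therefore hold for the finite systems, with a constant $C$ that is independent of $N$.
\end{rem}

\section{Application to the platoon model}\label{sec:platoon}

In the platoon model of \cite[Section~4]{PS20} we have $J=\ZZ$ and $m=3$. The three components of $x_k$ are the spacing error, the velocity error and the acceleration of vehicle $k$, and
$$A_0=\begin{pmatrix}0&1&0\\0&0&1\\-\alpha_0&-\alpha_1&-\alpha_2\end{pmatrix},\qquad A_1=\begin{pmatrix}0&-1&0\\0&0&0\\0&0&0\end{pmatrix}.$$
A direct calculation gives
$$\phi(\lambda)=\frac{\alpha_0}{\lambda^3+\alpha_2\lambda^2+\alpha_1\lambda+\alpha_0}.$$
Suppose that $\sigma(A_0)\subseteq\CC_-$ and that $\phi$ is completely monotonic. Then $\phi(0)=1$, so all of the preceding results apply. Here $P$ is the projection onto the first coordinate, and $\Ran(A_0^{-1}A_1)$ is spanned by $\zeta=(1,-\alpha_0/\alpha_1,0)^T$.

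Let $y\in\ell^p(\ZZ)$ be the sequence of initial spacing errors. By Theorem~\ref{thm:orbits}, the solution converges if and only if $n^{-1}\sum_{k=1}^nS^ky$ converges in $\ell^p(\ZZ)$ to a constant sequence. If this sequence has entry $\beta$, which must be zero when $p<\infty$, then the limit of the solution is the constant sequence with entry $\beta\zeta$. If the means converge at the rate $O(n^{-1})$, then the solution converges at the rate $O(t^{-1/2})$. The derivative of every solution is $O(t^{-1/2})$. These are the conclusions of \cite[Theorem~4.1]{PS20}, now without logarithmic factors.

\begin{ex}
Let $a,b>0$ and choose the parameters so that $A_0$ has the eigenvalues $-a$ and $-a\pm ib$. Then $\phi$ is the Laplace transform of
$$g(t)=\frac{a(a^2+b^2)}{b^2}\,e^{-at}(1-\cos bt)\ge0,$$
so $\phi$ is completely monotonic. This is the borderline case of \cite[Example~4.3]{PS20}, in which total monotonicity fails. Only \eqref{eq:old} was obtained there, and the logarithm was expected to be superfluous. Theorem~\ref{thm:rate} and Proposition~\ref{prp:sharp} show that $\|AT(t)\|$ is indeed of exact order $t^{-1/2}$ for every $p\in[1,\infty]$, and Theorem~\ref{thm:finite} gives the same uniform rate for the truncations.
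\end{ex}

\end{document}
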